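\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\numberwithin{equation}{section}

\title{A short proof of Afsharijoo's companions to the Andrews--Gordon identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the partition identities conjectured by Afsharijoo and established by Afsharijoo, Dousse, Jouhet and Mourtada. Two counts of Durfee dissections show that the partitions in question satisfy the same recurrence as those of Gordon. The only tools are a greedy argument and the generating series for partitions in a rectangle.
\end{abstract}

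\maketitle

\section{Introduction}

A partition is a finite, possibly empty, sequence $\lambda=(\lambda_1,\dots,\lambda_s)$ of positive integers with $\lambda_1\geq\dots\geq\lambda_s$, called its parts. We write $\#\lambda=s$ for its length and $|\lambda|$ for the sum of its parts, and we say that $\lambda$ is a partition of $|\lambda|$. Many classical theorems assert that two differently defined families contain equally many partitions of each integer. The following one~\cite{Go} reduces to the Rogers--Ramanujan identities when $r=2$.

\begin{Theorem}[Gordon's identities]\label{th:Gordon}
Fix integers $r\geq2$ and $1\leq i\leq r$. Call $\mathcal{T}_{r,i}$ the set of partitions with fewer than $i$ parts equal to $1$ and with $\lambda_j-\lambda_{j+r-1}\geq2$ whenever both parts exist. Call $\mathcal{E}_{r,i}$ the set of partitions with no part congruent to $0$, $i$ or $-i$ modulo $2r+1$. For every $n\geq0$, the numbers $T_{r,i}(n)$ and $E_{r,i}(n)$ of partitions of $n$ in these two sets are equal.
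\end{Theorem}

While studying the arc space of a fat point, Afsharijoo~\cite{Af} was led to a third family. For $\lambda=(\lambda_1,\dots,\lambda_s)$, put $\lambda_j=0$ when $j\leq0$, and define successively for $1\leq\ell\leq r-1$
\begin{equation}\label{eq:newparts}
p_{i,\ell}(\lambda):=\begin{cases}
\lambda_{s-\sum_{j<\ell}p_{i,j}(\lambda)}&\text{if }\ell\leq i,\\
\lambda_{s+\ell-i-\sum_{j<\ell}p_{i,j}(\lambda)}&\text{if }\ell>i,
\end{cases}
\end{equation}
with the rule that once one of these numbers is $0$, so are all later ones. Let $N_{r,i}(\lambda)$ count those which are not $0$. The set $\mathcal{C}_{r,i}$ consists of the partitions with fewer than $i$ parts equal to $1$ such that
\begin{equation}\label{eq:defC}
N_{r,i}(\lambda)<r-1,\qquad\text{or}\qquad N_{r,i}(\lambda)=r-1\ \text{ and }\ s\leq\sum_{j=1}^{r-1}p_{i,j}(\lambda)-(r-i).
\end{equation}
Write $C_{r,i}(n)$ for the number of partitions of $n$ in $\mathcal{C}_{r,i}$. Our aim is to reprove the following result, which was conjectured in~\cite{Af} and is the main theorem of~\cite{ADJM}.

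\begin{Theorem}[Afsharijoo--Dousse--Jouhet--Mourtada]\label{th:main}
For all integers $r\geq2$, $1\leq i\leq r$ and $n\geq0$,
$$C_{r,i}(n)=T_{r,i}(n)=E_{r,i}(n).$$
\end{Theorem}

The second equality is Theorem~\ref{th:Gordon}, which we quote, as is done in~\cite{ADJM}. The content of the conjecture is the first equality. We prove it from scratch, and show moreover that it still holds when the number of parts is prescribed.

Afsharijoo~\cite{Af} settled the cases $r=2$ and $r=3$, the former by checking Gordon's recurrence. The proof for all $r$ in~\cite{ADJM} has two stages. A case analysis first identifies $\mathcal{C}_{r,i}$ with a set defined by Durfee dissections in the style of Andrews~\cite{A79}. The resulting multiple series is then evaluated by an identity of Bressoud~\cite{Br}, which is derived there from the Bailey lattice. Dousse, Jouhet and Konan~\cite{DJK} later obtained this evaluation from a bijection based on Warnaar's particle motion. A different proof is due to Ait El Manssour and Pogudin~\cite{AP}, who determined the underlying initial ideal by embedding the arc algebra into a tensor product of differential exterior algebras. Their theorem also implies the refinement by the number of parts.

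In the proof below, the first stage becomes a greedy argument and no series has to be evaluated. The key step is to count the difference $\mathcal{C}_{r,i}\setminus\mathcal{C}_{r,i-1}$ as well as $\mathcal{C}_{r,i}$ itself. Both counts involve the same series, and eliminating that series gives Gordon's recurrence.

To be precise, fix $r\geq2$ from now on, let $(q)_m:=(1-q)\cdots(1-q^m)$, and set
$$F_i(x):=\sum_{\lambda\in\mathcal{C}_{r,i}}x^{\#\lambda}q^{|\lambda|},\qquad G_i(x):=\sum_{\lambda\in\mathcal{T}_{r,i}}x^{\#\lambda}q^{|\lambda|}.$$
For $0\leq b\leq r-1$ and a sequence $d$ of integers $d_1\geq\dots\geq d_{r-1}\geq0$, define
$$W_b(d;x):=\frac{x^{d_1+\dots+d_{r-1}}\,q^{d_1^2+\dots+d_{r-1}^2-d_1-\dots-d_b}}{(q)_{d_1-d_2}\cdots(q)_{d_{r-2}-d_{r-1}}(q)_{d_{r-1}}},\qquad S_b(x):=\sum_dW_b(d;x).$$
All series are formal. We agree that $\mathcal{C}_{r,0}=\emptyset$ and $F_0=S_{-1}=0$.

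\begin{Proposition}\label{prop:two}
Let $1\leq i\leq r$ and $b=r-i$. Then
\begin{align}
S_b(x)-S_{b-1}(x)&=x^bF_i(x),\label{eq:A}\\
F_i(x)-F_{i-1}(x)&=(xq)^{i-1}S_b(xq^2).\label{eq:B}
\end{align}
\end{Proposition}

Several ingredients come from earlier work, although we reprove all of them. The blocks of Section~\ref{sec:blocks} are the fair and strongly fair monomials of~\cite{AP}, and Proposition~\ref{prop:C} is essentially \cite[Lemma~4.10 and Remark~4.11]{AP}. Lemma~\ref{lem:Durfee} and the case $x=1$ of~\eqref{eq:A} are in~\cite[Section~2]{ADJM}, and the case $i=r$ of Lemma~\ref{lem:tight} occurs in~\cite[Section~6]{ADJM}. The recurrence used in Section~\ref{sec:proof} is the classical one of Rogers and Selberg, iterated once; see~\cite[Chapter~7]{Abook}.

The plan is as follows. Section~\ref{sec:blocks} describes $\mathcal{C}_{r,i}$ and $\mathcal{C}_{r,i}\setminus\mathcal{C}_{r,i-1}$ by dissections. Section~\ref{sec:series} reads off Proposition~\ref{prop:two}, and Section~\ref{sec:proof} deduces Theorem~\ref{th:main}. Some by-products are collected in Section~\ref{sec:final}.

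\section{Blocks and Durfee dissections}\label{sec:blocks}

For $e\in\{0,1\}$, an \emph{$e$-block} is a partition $\beta$, possibly empty, all of whose parts are at least $\#\beta+e$. A \emph{dissection of type $(e_1,\dots,e_k)$} of a partition $\lambda$ is a way to write the sequence $\lambda$ as a concatenation $\beta_1\cdots\beta_k$ in which each $\beta_j$ is an $e_j$-block.

\begin{Lemma}\label{lem:greedy}
If $\lambda$ has a dissection of type $(e_1,\dots,e_k)$, then it has one in which $\beta_1$ is the longest initial $e_1$-block of $\lambda$. It also has one in which $\beta_k$ is the longest final $e_k$-block of $\lambda$.
\end{Lemma}

\begin{proof}
Deleting parts from an $e$-block leaves an $e$-block. So the first block, or the last one, may be lengthened at the expense of the others.
\end{proof}

The existence of a dissection can therefore be tested by removing longest blocks one at a time, from the top (the largest parts), from the bottom, or from both ends. These longest blocks are immediate from the definition:
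\begin{itemize}
\item[(a)] the longest final $e$-block of a non-empty partition $(\lambda_1,\dots,\lambda_m)$ has length $\min(m,\lambda_m-e)$;
\item[(b)] the first $m$ parts of a partition form its longest initial $e$-block if and only if they are all $\geq m+e$ and the remaining parts are all $\leq m+e$.
\end{itemize}
Pictorially, (b) describes the Durfee square when $e=0$ and the horizontal Durfee rectangle when $e=1$.

For the rest of this section and the next one, fix $1\leq i\leq r$ and put
$$b:=r-i,\qquad (e_1,\dots,e_{r-1}):=(\underbrace{1,\dots,1}_{b},\underbrace{0,\dots,0}_{i-1}).$$

\begin{Proposition}\label{prop:C}
A partition lies in $\mathcal{C}_{r,i}$ if and only if it has a dissection of type $(e_1,\dots,e_{r-1})$.
\end{Proposition}

\begin{proof}
Given $\lambda=(\lambda_1,\dots,\lambda_s)$, put $m_0:=s$ and $m_\ell:=m_{\ell-1}-p_{i,\ell}(\lambda)+e_{r-\ell}$ for $1\leq\ell\leq r-1$. Since $e_{r-\ell}=1$ exactly when $\ell\geq i$, definition~\eqref{eq:newparts} says that $p_{i,\ell}(\lambda)=\lambda_{m_{\ell-1}}$, up to and including the first value $0$. Now remove longest blocks from the bottom of $\lambda$, of types $e_{r-1},e_{r-2},\dots,e_1$ in turn. By~(a), the number of parts left after $\ell$ steps is $m_\ell$ as long as this is positive, and $\lambda$ is exhausted as soon as $m_\ell\leq0$. By Lemma~\ref{lem:greedy}, a dissection thus exists if and only if $m_\ell\leq0$ for some $0\leq\ell\leq r-1$.

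This is exactly~\eqref{eq:defC}. Indeed, $N_{r,i}(\lambda)<r-1$ means that $m_\ell\leq0$ for some $\ell\leq r-2$, and the last inequality in~\eqref{eq:defC} means that $m_{r-1}\leq0$. Finally, a partition with such a dissection automatically has fewer than $i$ parts equal to $1$, because a $0$-block has at most one and a $1$-block has none.
\end{proof}

Removing blocks from the top instead gives a description which is suited to counting.

\begin{Lemma}\label{lem:Durfee}
The elements of $\mathcal{C}_{r,i}$ are the concatenations $\beta_1\cdots\beta_{r-1}$ of partitions such that, for some integers $d_1\geq\dots\geq d_{r-1}$ with $d_j\geq e_j$, and with $d_0:=\infty$,
\begin{equation}\label{eq:Durfee}
\beta_j\text{ has }d_j-e_j\text{ parts, all in the interval }[d_j,d_{j-1}]\qquad(1\leq j\leq r-1).
\end{equation}
The $\beta_j$ are unique: they are the longest blocks removed successively from the top.
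\end{Lemma}

\begin{proof}
Let $\lambda\in\mathcal{C}_{r,i}$. Remove from the top the longest blocks $\beta_1,\dots,\beta_{r-1}$ of types $e_1,\dots,e_{r-1}$. They exhaust $\lambda$ by Proposition~\ref{prop:C} and Lemma~\ref{lem:greedy}. With $d_j:=\#\beta_j+e_j$, property~(b) gives~\eqref{eq:Durfee}. For $j\geq2$ this forces $d_j\leq d_{j-1}$ if $\beta_j$ is not empty, and otherwise $d_j=e_j\leq e_{j-1}\leq d_{j-1}$.

Conversely, \eqref{eq:Durfee} makes $\beta_1\cdots\beta_{r-1}$ a partition dissected into blocks of the required types. By~(b), each $\beta_j$ is the longest initial $e_j$-block of $\beta_j\cdots\beta_{r-1}$.
\end{proof}

We call $\beta_1\cdots\beta_{r-1}$ the \emph{Durfee dissection} of $\lambda$. Say that a $0$-block is \emph{tight} if it is not a $1$-block, that is, if it is non-empty and its last part equals its length.

\begin{Lemma}\label{lem:tight}
We have $\mathcal{C}_{r,i-1}\subseteq\mathcal{C}_{r,i}$. A partition $\lambda\in\mathcal{C}_{r,i}$ lies outside $\mathcal{C}_{r,i-1}$ if and only if the last $i-1$ blocks of its Durfee dissection are tight.
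\end{Lemma}

\begin{proof}
There is nothing to prove for $i=1$, so let $i\geq2$. Passing from $i$ to $i-1$ only changes $e_{b+1}$ from $0$ to $1$. As every $1$-block is a $0$-block, the inclusion follows.

Let $\lambda\in\mathcal{C}_{r,i}$. Removing $b$ longest $1$-blocks from the top leaves $\mu:=\beta_{b+1}\cdots\beta_{r-1}$. Remove $i-2$ longest $0$-blocks from the bottom of $\mu$, and call the remainder $\nu$. By Lemma~\ref{lem:greedy}, $\nu$ is a $0$-block, and it is a $1$-block if and only if $\lambda\in\mathcal{C}_{r,i-1}$. So we must show that $\nu$ is tight if and only if $\beta_{b+1},\dots,\beta_{r-1}$ are tight.

A tight block cannot be extended at either end to a longer $0$-block. Hence a dissection of $\mu$ into $i-1$ tight blocks, if there is one, is what the removal of longest $0$-blocks produces both from the top and from the bottom. If $\beta_{b+1},\dots,\beta_{r-1}$ are tight, it follows that $\nu=\beta_{b+1}$ is tight. Conversely, if $\nu$ is tight, then it is non-empty, so by~(a) the $i-2$ blocks removed below it are tight too. Together with $\nu$, they must then be $\beta_{b+1},\dots,\beta_{r-1}$.
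\end{proof}

\begin{ex}
Take $r=3$ and $i=2$, so that the type is $(1,0)$. The Durfee dissections of $(5,4,3,3)$ and $(5,4,2,2)$ are $(5,4)(3,3)$ and $(5,4)(2,2)$, both with $(d_1,d_2)=(3,2)$. The block $(2,2)$ is tight and $(3,3)$ is not, so only the first partition lies in $\mathcal{C}_{3,1}$.
\end{ex}

\section{The two generating series}\label{sec:series}

Recall~\cite[Theorem~3.1]{Abook} that partitions with at most $m$ parts, none larger than $M-m$, are generated by
$$\qbin{M}{m}:=\frac{(q)_M}{(q)_m(q)_{M-m}},\qquad\text{where}\qquad\qbin{\infty}{m}:=\frac1{(q)_m}.$$
Partitions with exactly $m$ parts, all in $[u,v]$, are therefore generated by $x^mq^{mu}\qbin{v-u+m}{m}$.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By Lemma~\ref{lem:Durfee}, the elements of $\mathcal{C}_{r,i}$ with a given sequence $d$ are generated by
$$\prod_{j=1}^{r-1}x^{d_j-e_j}q^{d_j(d_j-e_j)}\qbin{d_{j-1}-e_j}{d_j-e_j}.$$
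The $q$-binomial coefficients telescope. If $b=0$, the product is $W_0(d;x)$. If $b\geq1$, there remains an extra factor $(q)_{d_b}/(q)_{d_b-1}=1-q^{d_b}$, and the product is
$$x^{-b}(1-q^{d_b})W_b(d;x)=x^{-b}\bigl(W_b(d;x)-W_{b-1}(d;x)\bigr).$$
This expression vanishes when $d_b=0$, so we may drop the constraint $d_b\geq1$ and sum over all $d$. We obtain~\eqref{eq:A}.

By Lemma~\ref{lem:tight}, the elements of $\mathcal{C}_{r,i}\setminus\mathcal{C}_{r,i-1}$ are those for which each $\beta_j$ with $j>b$ is non-empty and ends with the part $d_j$. Every $d_j$ is now positive, so write $d_j=n_j+1$, where $n=(n_1\geq\dots\geq n_{r-1}\geq0)$ is arbitrary and $n_0=\infty$. Each $\beta_j$ then consists of $n_j$ freely chosen parts in $[n_j+1,n_{j-1}+1]$, followed by one forced part $n_j+1$ when $j>b$. The contribution of $n$ is
$$\prod_{j=1}^{r-1}x^{n_j}q^{n_j(n_j+1)}\qbin{n_{j-1}}{n_j}\ \prod_{j=b+1}^{r-1}xq^{n_j+1}=(xq)^{i-1}W_b(n;xq^2),$$
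and summing over $n$ gives~\eqref{eq:B}.
\end{proof}

\section{Proof of Theorem~\ref{th:main} via Gordon's recurrence}\label{sec:proof}

Summing~\eqref{eq:B} and~\eqref{eq:A} over consecutive indices gives
\begin{equation}\label{eq:summed}
F_i(x)=\sum_{a=0}^{i-1}(xq)^aS_{r-1-a}(xq^2)\qquad\text{and}\qquad S_b(x)=\sum_{c=0}^{b}x^cF_{r-c}(x).
\end{equation}
Substituting the second formula into the first, we find for $1\leq i\leq r$
\begin{equation}\label{eq:rec}
F_i(x)=\sum_{a=0}^{i-1}\ \sum_{c=0}^{r-1-a}(xq)^a(xq^2)^cF_{r-c}(xq^2).
\end{equation}

The series $G_i$ satisfy the same system. Indeed, if $f_u$ denotes the number of parts equal to $u$, then $\mathcal{T}_{r,i}$ is defined by $f_1\leq i-1$ and $f_u+f_{u+1}\leq r-1$ for all $u\geq1$. Fix $f_1=a\leq i-1$ and $f_2=c\leq r-1-a$, delete these parts, and subtract $2$ from all the others. This is a bijection onto $\mathcal{T}_{r,r-c}$, which gives~\eqref{eq:rec} with $G$ in place of $F$.

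Hence the differences $F_i-G_i$ satisfy~\eqref{eq:rec} as well. They are divisible by $x$, since both families contain the empty partition. Suppose that they are not all zero, and let $n$ be the least exponent of $q$ occurring in any of them. After $x$ is replaced by $xq^2$, all exponents of $q$ are at least $n+2$. So $q^n$ does not occur on the right-hand side of~\eqref{eq:rec} for any $i$, a contradiction. Therefore
\begin{equation}\label{eq:FG}
F_i(x)=G_i(x)\qquad(1\leq i\leq r).
\end{equation}
Taking $x=1$ yields $C_{r,i}(n)=T_{r,i}(n)$, and Theorem~\ref{th:Gordon} gives $T_{r,i}(n)=E_{r,i}(n)$. \qed

\section{Remarks}\label{sec:final}

The proof uses neither the Andrews--Gordon series nor Bressoud's identity, and in fact it recovers both. By~\eqref{eq:summed} and~\eqref{eq:FG},
$$S_{i-1}(xq)=\sum_{c=0}^{i-1}(xq)^cG_{r-c}(xq)=G_i(x),$$
where the last equality comes from deleting the $c$ parts equal to $1$ and subtracting $1$ from the others. This is Andrews' multiple series for Gordon's partitions~\cite{A74}. Likewise, \eqref{eq:summed}, \eqref{eq:FG} and Theorem~\ref{th:Gordon} give
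$$S_b(1)=\sum_{c=0}^{b}\ \prod_{\substack{m\geq1\\ m\not\equiv0,\pm(r-c)\ (\mathrm{mod}\ 2r+1)}}\frac1{1-q^m}\qquad(0\leq b\leq r-1),$$
which is Bressoud's identity~\cite[(3.3)]{Br} in the form used in~\cite{ADJM}.

Finally, combining the first of these formulas with~\eqref{eq:A} and~\eqref{eq:FG} shows that
$$S_b(x)-S_{b-1}(x)=x^bS_{r-1-b}(xq)\qquad(0\leq b\leq r-1),$$
with no use of infinite products. At $x=1$, this is the equality of multiple series for which such a proof is requested in~\cite[Section~7]{ADJM}. It can also be obtained from the bijection of~\cite{DJK}.

\end{document}
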